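\documentclass[aps,11pt]{revtex4}
\usepackage{amsmath,amssymb}
\def\E{\mathbb E}
\def\Pr{\mathbb P}
\def\Z{\mathbb Z}
\def\Im{\operatorname{Im}}
\def\eps{\epsilon}

\begin{document}

\title{Exact asymptotics of the density of states in 3D Weyl semimetals\\
with power-law disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The average density of states at the node of a three-dimensional lattice Weyl
semimetal is determined for a weak random potential whose distribution has a
power-law tail. For disorder strength $\lambda$ and any tail index $\alpha>3/4$
we prove that it equals $(A+o(1))\lambda^{2\alpha-1}$, with an explicit constant
$A>0$. The result holds on the infinite lattice and down to real energies. It
includes distributions of finite variance, for which the self-consistent Born
approximation gives zero. The spectral weight comes from nearly vacant sites that
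are tuned into resonance by the disorder around them.
\end{abstract}

\maketitle

\section{Introduction}

Whether weak disorder fills the node of a three-dimensional (3D) Weyl semimetal
has long been controversial (see Ref.~\cite{review} for a review). Self-consistent
theory gives a vanishing average density of states (DOS) below a critical disorder
strength \cite{fradkin}. Rare regions were predicted to give an exponentially small
DOS instead \cite{nhs}. This was observed numerically \cite{pixley} and disputed on
the basis of instanton fluctuations \cite{bda}. Ziegler and Sinner \cite{zs} adapted
Wegner's lower bound \cite{wegner,hm} to obtain a positive DOS for continuous
distributions with sufficiently wide support. Their bound is qualitative. They
evaluate the DOS only for Cauchy-Lorentz disorder, which is exactly solvable
\cite{lloyd}, and leave its value for other distributions open. For Gaussian
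disorder, Wilson \cite{wilson} has recently obtained the exponent and the prefactor
from a saddle-point expansion around a numerically computed instanton. A hierarchical
model has been analyzed rigorously \cite{afp}. To our knowledge, the Cauchy-Lorentz
case is the only one with a published proof of the nodal asymptotics, including the
prefactor, for a short-range Weyl Hamiltonian.

In this note we prove such asymptotics for all regular symmetric distributions with
a power-law tail of index $\alpha>3/4$. For this class the one-sided estimate of
Ref.~\cite{zs} is replaced by the exact leading term. The mechanism combines the
zero mode of a vacancy \cite{pires} with the observation that a resonance at finite
potential needs more than one impurity \cite{zs}.

\section{Model}

On $\ell^2(\Z^3;\mathbb C^2)$ we consider
\begin{equation}
H=H_0+\lambda v\,\tau_0,\qquad H_0(k)=\vec d(k)\cdot\vec\tau ,
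\end{equation}
with Pauli matrices $\vec\tau$ and unit matrix $\tau_0$. The vector $\vec d$ is a
real, odd trigonometric polynomial with
$|\vec d(k)|\ge c\,{\rm dist}(k,\pi\Z^3)$. The standard example is $d_j=\sin k_j$
\cite{pixley,pires}. The variables $v_x$ are independent, with an even, positive
$C^1$ density $p$ such that
\begin{equation}
\lim_{|v|\to\infty}|v|^{1+\alpha}p(v)=p_\infty\in(0,\infty),\qquad
|p'(v)|\le C\,\frac{p(v)}{1+|v|}.
\label{tail}
\end{equation}
Student and symmetric stable distributions have these properties.

Let $R=(H-z)^{-1}$ with $z=E+i\eta$ and $\eta>0$. Because $\tau_2H^T\tau_2=H$, the
diagonal block $R(x,x)$ is a multiple of $\tau_0$, and we treat it as a number. The
average DOS per site and spinor component is
\begin{equation}
\rho(z)=\frac1\pi\,\E\,\Im R(0,0).
\end{equation}
The DOS measure has a bounded density \cite{wegner}, which equals $\rho(E+i0)$ for
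almost every $E$.

The kernel $G_0(x,0)$ of $H_0^{-1}$ is $i$ times a real combination of Pauli
matrices. It vanishes at $x=0$ and is $O(|x|^{-2})$. Hence
\begin{equation}
G_0(0,x)G_0(x,0)=a_x\tau_0,\qquad 0\le a_x\le C|x|^{-4},\quad a_0=0,\qquad
\kappa:=\sum_xa_x=\int\frac{d^3k}{(2\pi)^3}\frac1{|\vec d(k)|^2}.
\end{equation}
For finite variance $g=\lambda^2\E v^2$ the self-consistent Born approximation gives
$\rho(i0)=0$ whenever $g<1/\kappa$.

\section{Average density of states}

\subsection{One impurity in a random background}

Let $g_x$ be the value of $R(x,x)$ at $v_x=0$ (the cavity Green's function). It is
independent of $v_x$ and has $\Im g_x>0$. The Lippmann-Schwinger equation gives
\begin{equation}
R(y,x)=\frac{R(y,x)|_{v_x=0}}{1+\lambda v_xg_x},\qquad
R(x,x)=\frac1{g_x^{-1}+\lambda v_x}.
\label{lse}
\end{equation}

The following heuristic argument explains the result and is not part of its proof.
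To first order $g_0\approx\kappa E-\lambda X$, where
\begin{equation}
X=\sum_xa_xv_x .
\end{equation}
With $\lambda v_0=-1/u$, Eq.~(\ref{lse}) has a pole at $E=(u+\lambda X)/\kappa$.
Small values of $u$ have probability density $p_\infty\lambda^\alpha|u|^{\alpha-1}$.
The density of poles at $E=0$ is therefore
$\kappa p_\infty\lambda^\alpha\,\E|\lambda X|^{\alpha-1}$. This argument ignores the
coupling between resonances, which decays only as a power of the distance. That
coupling must be controlled in the limit $\eta\to0$ at fixed $\lambda$.

\subsection{Distributions with power-law tails}

\noindent{\bf Theorem.} {\it Assume (\ref{tail}) with $\alpha>3/4$. As $\lambda\to0$,
\begin{equation}
\rho(z)=\big(A+o(1)\big)\,\lambda^{2\alpha-1},\qquad
A=\kappa\,p_\infty\,\E|X|^{\alpha-1},
\label{main}
\end{equation}
uniformly for $\Im z>0$ and $|z|\le\lambda^{8\alpha+4}$. In particular, (\ref{main})
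holds for the density of the DOS measure at almost every
$|E|<\lambda^{8\alpha+4}$.}

\medskip
The proof is given in the Supplementary Material. The series $X$ converges absolutely
almost surely, since $\sum_xa_x^s\E|v|^s<\infty$ for $3/4<s<\min(\alpha,1)$. It has a
bounded density, because its nonzero independent summands do. For $\alpha>1$ it has
all moments of order below $\alpha$. Thus $0<A<\infty$.

For comparison, the lower bound of Ref.~\cite{zs} requires a potential of the order
of the band width on all sites of a cube $S$ whose volume exceeds its surface. For
the distributions (\ref{tail}) that bound is at most of order $\lambda^{\alpha|S|}$.

\subsection{Examples}

For the Cauchy-Lorentz distribution, $\alpha=1$ and $p_\infty=1/\pi$, so that
$A=\kappa/\pi$. This agrees with the exact expression
$\rho(i0)=\pi^{-1}\int\lambda(|\vec d|^2+\lambda^2)^{-1}d^3k/(2\pi)^3$.

The density $p(v)=2/[\pi(1+v^2)^2]$ has double poles and unit variance. It is of the
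type proposed in Ref.~\cite{zs} as a finite-variance alternative. Here $\alpha=3$ and
\begin{equation}
\rho=\Big(\frac{2\kappa}{\pi}\sum_xa_x^2+o(1)\Big)\,g^{5/2},\qquad g=\lambda^2 .
\end{equation}
For a symmetric stable distribution with $3/4<\alpha<2$, the variable $X$ is a
rescaled copy of $v$, and
$A=\kappa p_\infty(\sum_xa_x^\alpha)^{1-1/\alpha}\,\E|v|^{\alpha-1}$.

\section{Conclusion}

For power-law disorder the nodal DOS at weak coupling is a power of the disorder
strength. The exponent $2\alpha-1$ depends only on the tail of the distribution. The
amplitude also depends on its bulk, through the background $X$. The Cauchy-Lorentz
case is exceptional because this dependence drops out at $\alpha=1$. For $\alpha>2$
the self-consistent Born approximation misses the leading term entirely.

The theorem does not cover Gaussian or bounded disorder, and it makes no statement
about transport. The range $\alpha\le3/4$ also remains open. There the $|x|^{-4}$
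decay of $a_x$ is too slow for $X$ to converge, so a different law is to be expected.

\newpage
\begin{center}{\large\bf Supplementary Material}\end{center}
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Asymptotics of the average density of states}
\label{s1}

We write $\rho(z)$ as the square of a seminorm that almost vanishes on the range of
$H-z$. A trial state then replaces the source $\delta_0$ by a source carried by the
large potentials. Contributions of different sites to this source are made orthogonal
by contour integration. The standard ingredients are spectral averaging
\cite{wegner,sw}, integration in the complex potential plane \cite{lloyd,zs},
decoupling by random subsets \cite{dg}, and variance bounds for stationary correctors
as in homogenization theory \cite{go}.

\subsection{Notation}

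Throughout, $\lambda$ is small, $\eps=\lambda^{8\alpha+4}$ and $|z|\le\eps$. All
estimates are uniform in $z$. The constants in $\lesssim$, and the constants $c,C>0$,
depend only on $\vec d$, $p$ and fixed auxiliary exponents. We put
$\langle x\rangle=1+|x|$. Sites $x,y$ are neighbors, $x\sim y$, if $H_0(x,y)\ne0$.

Vectors take values in the $2\times2$ matrices, with
$|Q|^2=\frac12{\rm tr}\,Q^\dagger Q$. The vector $\delta_x$ equals $\tau_0$ at $x$
and vanishes elsewhere. The $\ell^2$ norm is $\|\cdot\|$, and the $L^q$ norm over the
disorder is $\|\cdot\|_q$. The regularized free Green's function
$G=(H_0-i\eps)^{-1}$ satisfies
\begin{equation}
|G(x,y)|\lesssim\min\big\{\langle x-y\rangle^{-2},\ \eps^{-1}e^{-c\eps|x-y|}\big\},
\qquad G(x,x)=O(\eps).
\label{free}
\end{equation}
The first bound follows from a dyadic decomposition around the nodes, and the second
from a complex shift of $k$. By dominated convergence in $k$, both $G\delta_0$ and
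$G^\dagger\delta_0$ tend to $G_0\delta_0$ in $\ell^2$.

For a random vector $f$ we define the seminorm
\[
\|f\|_\rho^2=\frac1\pi\E\langle f,\Im R\,f\rangle=\frac\eta\pi\E\|Rf\|^2 .
\]
Then
\begin{equation}
\rho(z)=\|\delta_0\|_\rho^2,\qquad \|(H-z)f\|_\rho^2=\frac\eta\pi\E\|f\|^2 .
\label{semi}
\end{equation}

Given the potentials at all sites other than $x$, let $\zeta_x$ be an auxiliary
random variable with the Cauchy density $\Pi_x(u)=\Im g_x/(\pi|u-g_x|^2)$. Put
$\theta_x=-1/(\lambda\zeta_x)$. By (\ref{lse}),
\begin{equation}
\frac1\pi\Im R(x,x)=u^2\,\Pi_x(u)\qquad\text{at }\lambda v_x=-1/u .
\label{cav}
\end{equation}
Thus $(\lambda/\pi)\Im R(x,x)$, as a function of $v_x$, is the conditional density of
$\theta_x$. For a function $h$ and a matrix $Z$ independent of $v_x$ this gives
\begin{equation}
\|\delta_xh(v_x)Z\|_\rho^2=\lambda^{-1}\E\big[|Z|^2(|h|^2p)(\theta_x)\big].
\label{one}
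\end{equation}
For an arbitrary random matrix $Z$ it gives
\begin{equation}
\|\delta_xZ\|_\rho^2\le\lambda^{-1}\E\sup_{v_x}\big(p(v_x)|Z|^2\big).
\label{weg}
\end{equation}

\subsection{Splitting the potential}

For $\alpha\le1$ we put $M=1$ and $b(v)=v$. For $\alpha>1$ we put
\[
t=\lambda^{1/(2\alpha-1)},\qquad M=t/\lambda,\qquad b(v)=v\,(1-\omega(v)).
\]
Here $\omega$ is smooth and even, with $|\omega|\lesssim1$ and
$|\omega'|\lesssim1/M$. It equals $1$ for $|v|\le M$, vanishes for $|v|\ge3M$, and
obeys
\begin{equation}
\int v^j(1-\omega)p\,dv=0\qquad\text{for all integers }0\le j<\alpha .
\label{mom}
\end{equation}
To construct $\omega$, take a fixed even cutoff in $v/M$. Add to it a fixed even
nonnegative bump, supported in $1<|v/M|<2$, times a polynomial in $v/M$ of degree
below $\alpha$. After rescaling, (\ref{mom}) is a linear system for this polynomial.
As $M\to\infty$ its right-hand side converges, and its matrix converges to a positive
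definite Gram matrix. The solution is therefore bounded, and it is even by
uniqueness.

In both cases we define
\[
\Theta(v)=(M+|v|)^{1-\alpha}\log^2(2+|v|/M).
\]
For $\alpha>1$ we have $\Theta\lesssim M^{1-\alpha}$.

For $\alpha>1$ we fix $n=n(\alpha)$ with $t^{n+1}\le\eps$. A \emph{polynomial} is an
absolutely summable combination of monomials of degree at most $n+1$ in variables
$\xi_y$, $y\in\Z^3$. Given numbers $\mu=(\mu_1,\dots,\mu_{n+1})$, we expand it over
multi-indices $\nu$ and define a coefficient norm:
\[
P=\sum_\nu c_\nu\prod_{y:\,\nu_y\ge1}(\xi_y^{\nu_y}-\mu_{\nu_y}),\qquad
[P]^2=\sum_\nu|c_\nu|^2 .
\]
For bounded $\mu$, multiplying by $\xi_x$ or setting $\xi_x=0$ increases $[P]$ by at
most a constant factor.

Let $J$ be the linear map that replaces each power $\xi_y^k$, $k\ge1$, in a monomial
by $\omega(v_y)(v_y/M)^k$. We take $\mu_k=\E\,\omega(v)(v/M)^k$. Then
$|\mu_k|\lesssim1/M$, and $\mu_k=0$ for odd $k$. The factors in $JP$ are the bounded
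centered variables $Y_k(v_y)=\omega(v_y)(v_y/M)^k-\mu_k$. For $2\le q<\infty$,
\begin{equation}
\|JP-c_\emptyset\|_q\lesssim\max_k\|Y_k\|_q\,[P],\qquad
\sum_y\|\partial_{v_y}JP\|_2^2\lesssim[P]^2 .
\label{khin}
\end{equation}
For the first bound, order the sites and group the terms by their last site. This
gives martingale differences $D_y$. Apply Burkholder's inequality
$\|\sum D_y\|_q^2\le C_q\sum\|D_y\|_q^2$ \cite{burk} and use induction on the degree.
The second bound follows from the orthogonality of terms with different supports,
since each $\nu$ involves at most $n+1$ sites.

\subsection{Four properties}

The following properties are derived in Sect.~\ref{s3}.

\medskip\noindent
{\bf (I)} If $f$ is supported in a finite set $\Lambda$ and is $C^1$ in the
potentials on $\Lambda$, then
\[
\|f\|_\rho^2\lesssim\lambda^{-1}|\Lambda|^{1/2}
\Big[(\E\|f\|^4)^{1/2}+\sum_{y\in\Lambda}\E\|\partial_{v_y}f\|^2\Big].
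\]

\noindent
{\bf (II)} Let $\mathcal A\subset\Z^3$. Let $Z_x$, $x\in\mathcal A$, be bounded
matrices that depend only on the potentials outside $\mathcal A$. If the sum on the
left converges in $\ell^2$ almost surely, then
\[
\Big\|\sum_{x\in\mathcal A}\delta_x\lambda b(v_x)Z_x\Big\|_\rho^2\lesssim
\lambda\sum_{x\in\mathcal A}\E\big[|Z_x|^2\Theta(\theta_x)\big].
\]
For $\alpha\le1$ this also holds with $b(v)=v+\beta$, $\beta\in\mathbb C$,
$|\beta|\le1$.

For $\alpha>1$, let $P_x$ be polynomials that do not involve $\xi_x$, with absolute
coefficient sums decaying exponentially in $x$. Then for $1<s\le\infty$
\begin{equation}
\Big\|\sum_x\delta_x\lambda b(v_x)JP_x\Big\|_\rho^2\lesssim
\lambda\sup_x\|\Theta(\theta_x)\|_s\sum_x[P_x]^2 .
\label{dec}
\end{equation}

\noindent
{\bf (III)} Let $\alpha\le1$ and let $Z\ge0$ be independent of $v_x$. Put
$Z^\sharp=\E Z+\sum_{y\sim x}\E\sup_{v_y}(p(v_y)Z)$. Then, for $N\ge1$,
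\[
\E\big[Z;\,|\zeta_x|\le\lambda/N\big]\lesssim Z^\sharp/N,\qquad
\E\big[Z\,\Theta(\theta_x)\big]\lesssim\lambda^{2\alpha-2}\log^2\!\lambda\;Z^\sharp .
\]

\noindent
{\bf (IV)} The Born coefficients $w_j=(-G\xi)^jG\delta_0$, $j\le n$, satisfy
$\sum_x[w_j(x)]^2\lesssim1$. This is uniform in $0<\eps\le1$ and in bounded $\mu$
with vanishing odd entries.

\medskip
The bounds (\ref{weg}) and (I)--(III) also hold, with the same constants, when $v_0$
is frozen at an arbitrary value. This requires $x\ne0$ in (\ref{weg}) and (\ref{dec}),
$0\notin\Lambda$ in (I), and $0\notin\mathcal A$ in (II). In (\ref{dec}) the $P_x$
must not involve $\xi_0$, and in (III) $x$ must be neither $0$ nor a neighbor of $0$.

\subsection{The trial state}

For $\alpha>1$ let $w=\sum_{j=0}^nt^jw_j$ and $W=Jw$. Then
$(H_0+t\xi-i\eps)w=\delta_0+t^{n+1}\xi w_n$. Expanding a polynomial $P$ in powers of
$\xi_x$ shows that
\[
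\lambda v_x\,JP-t\,J(\xi_xP)=\lambda b(v_x)\,(JP)|_{v_x=0}.
\]
Applying $J$ to the equation for $w$ therefore gives
\begin{equation}
(H-z)W=\delta_0+r+e,\qquad r(x)=\lambda b(v_x)\,W(x)|_{v_x=0},
\label{trial}
\end{equation}
with $e=(i\eps-z)W+t^{n+1}J(\xi w_n)$. For $\alpha\le1$, Eq.~(\ref{trial}) holds with
$W=G\delta_0$ and $e=(i\eps-z)W$.

By (\ref{free}), $|W(x)|+|e(x)|\lesssim\eps^{-C}e^{-c\eps|x|}$ for every realization.
So $W$ lies in the domain of $H$ almost surely. By (IV) and (\ref{khin}) we have
$\E\|W\|^2\lesssim1$, and the bracket in (I) is $O(\eps^2)$ for any restriction of
$e$.

Let $\Lambda$ be the centered cube of side $\eps^{-7/6}$. Property (I) gives
$\|1_\Lambda e\|_\rho^2\lesssim\lambda^{-1}\eps^{1/4}=\lambda^{2\alpha}$. The part of
$e$ outside $\Lambda$ is smaller than any power of $\lambda$, by (\ref{weg}) and the
triangle inequality. With (\ref{semi}) we obtain
\begin{equation}
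\|e\|_\rho^2\lesssim\lambda^{2\alpha},\qquad
\sqrt{\rho(z)}=\|r\|_\rho+O(\lambda^\alpha).
\label{red}
\end{equation}

\subsection{Evaluation of the source}

We need three facts about $\theta=\theta_0$, which are proved in Sect.~\ref{s2}.
For $N\ge1$,
\begin{gather}
\E(b^2p)(\theta)=\big(p_\infty\E|X|^{\alpha-1}+o(1)\big)\lambda^{2\alpha-2},
\label{c1}\\
\E\big[(M+|\theta|)^{1-\alpha};\ \lambda^2|\theta|\le1/N\big]
\lesssim\lambda^{2\alpha-2}(N^{-c}+\lambda^c),
\label{c2}\\
\E\,\Theta(\theta)\lesssim\lambda^{2\alpha-2}\log^2\!\lambda .
\label{c3}
\end{gather}
All $\theta_x$ have the same law, and $b^2p\lesssim(M+|v|)^{1-\alpha}$.

First we replace $W(x)|_{v_x=0}$ in $r$ by $G(x,0)$. This is needed only for
$\alpha>1$. By (IV) the difference is $JP_x$ with $\sum_x[P_x]^2\lesssim t^2$. Since
$\Theta$ is bounded, (\ref{c3}) gives
$\|\Theta(\theta)\|_s\lesssim\lambda^{2\alpha-2}/t$ for $s$ close to $1$. By
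(\ref{dec}) the error has squared seminorm $O(t\lambda^{2\alpha-1})$.

Next we drop the sites with $|x|>\ell:=|\log\lambda|^3$. By (II), (\ref{free}) and
(\ref{c3}), this error has squared seminorm
$O(\lambda^{2\alpha-1}\ell^{-1}\log^2\lambda)=o(\lambda^{2\alpha-1})$. The number of
remaining sites is a power of $|\log\lambda|$.

Let $\sigma=2-1/\alpha$, and let $\mathcal B_x$ be the event
$|v_x|>\lambda^{-\sigma}$. Its probability is $O(\lambda^{2\alpha-1})$. By
(\ref{one}), and by (\ref{c2}) with $N=\lambda^{-1/\alpha}$,
\[
\|\delta_x\lambda b(v_x)1_{\mathcal B_x^c}\|_\rho^2\lesssim\lambda^{2\alpha-1+c}.
\]
It therefore remains to evaluate the squared seminorm of
$\sum_{|x|\le\ell}\delta_x\lambda b(v_x)1_{\mathcal B_x}G(x,0)$. By (\ref{one}),
(\ref{c1}) and the last bound, its diagonal terms add up to
\[
\lambda\sum_{|x|\le\ell}|G(x,0)|^2\;\E\big[(b^2p)(\theta);|\theta|>\lambda^{-\sigma}\big]
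=(A+o(1))\lambda^{2\alpha-1}.
\]

An off-diagonal term $x\ne y$ is supported on $\mathcal B_x\cap\mathcal B_y$. Since
$\Im R\ge0$, the Cauchy-Schwarz inequality and (\ref{one}) bound it by
$C(Q_{xy}Q_{yx})^{1/2}$, where
\[
Q_{xy}=\lambda\,\E\big[(b^2p)(\theta_x);\ \mathcal B_y\big].
\]
For $\alpha>1$ the function $b^2p$ is bounded, so $Q_{xy}\lesssim\lambda^{2\alpha}$.
For $\alpha\le1$ we use (III) with $Z=1_{\mathcal B_y}$, for which
$Z^\sharp\lesssim\lambda^{2\alpha-1}$. This gives
$Q_{xy}\lesssim\lambda^{4\alpha-2}\log^2\lambda$. In both cases the off-diagonal terms
add up to $o(\lambda^{2\alpha-1})$.

Hence $\|r\|_\rho^2=(A+o(1))\lambda^{2\alpha-1}$. Together with (\ref{red}) this
proves the Theorem.

\section{Distribution of the cavity Green's function}
\label{s2}

We construct an event $\mathcal G$ and a complex random variable $\gamma$, both
independent of $v_0$, such that
\begin{equation}
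\gamma/\lambda\to-X\ \text{in probability},\qquad
\E|\gamma/\lambda|^q\lesssim1\ \text{for some }q>\max(0,\alpha-1),
\label{gam}
\end{equation}
and such that, for every real $u\ne0$,
\begin{equation}
\E\Big[1_{\mathcal G}\,\big|u-\gamma+(i\eps-z)\gamma u\big|^2\,\Pi_0(u)\Big]
\lesssim\Delta .
\label{key}
\end{equation}
For $\alpha>1$, $\mathcal G$ is the whole probability space and
$\Delta=\lambda M^{1-\alpha}$. For $\alpha\le1$ we have
$\Pr(\mathcal G^c)\lesssim\lambda^c$ and
$\Delta=\lambda^{2\alpha-1/2}\log^2\lambda$. In both cases
$\Delta/\lambda\lesssim\lambda^c$.

\subsection{The case $\alpha>1$}

Let $W^\circ,r^\circ,e^\circ$ be $W,r,e$ at $v_0=0$, and let $\gamma=W^\circ(0)$. This
matrix is scalar, since the symmetry $\tau_2H^T\tau_2=H$ applies to each $w_j(0)$. We
have $r^\circ(0)=0$ and $e^\circ(0)=(i\eps-z)\gamma$. Freezing $\lambda v_0=-1/u$ and
using (\ref{trial}) at $v_0=0$, we get
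\[
(H-z)W^\circ=\delta_0\big(1+(i\eps-z)\gamma-\gamma/u\big)+r^\circ+1_{x\ne0}\,e^\circ .
\]
The left-hand side has squared seminorm $O(\eps)$. By (\ref{dec}) with $s=\infty$ and
(IV), $\|r^\circ\|_\rho^2\lesssim\lambda M^{1-\alpha}$. The last term has squared
seminorm $O(\lambda^{2\alpha})$, by the proof of (\ref{red}) with
$\Lambda\setminus\{0\}$ in place of $\Lambda$. By (\ref{cav}), the squared seminorm
of the $\delta_0$ term is the left-hand side of (\ref{key}). This proves (\ref{key}).

To prove (\ref{gam}), choose $q\in(1,\alpha)$ if $\alpha\le2$, and
$q\in(\max(2,\alpha-1),\alpha)$ if $\alpha>2$. The term $j=0$ of $\gamma$ is
$O(\eps)$. The term $j=1$ is
\[
-\lambda\sum_{y\ne0}\omega(v_y)v_y\,G(0,y)G(y,0).
\]
After division by $\lambda$ it converges to $-X$ in $L^q$, because
$G(0,y)G(y,0)\to a_y\tau_0$ in $\ell^1$ and $\omega(v)v\to v$ in $L^q$.

For $j\ge2$, the constant coefficient of $w_j(0)|_{\xi_0=0}$ is a polynomial in $\mu$
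that vanishes at $\mu=0$. By (IV) it is uniformly bounded on bounded sets of even
moments, so it is $O(|\mu|)=O(1/M)$. It contributes $O(t^2/M)=o(\lambda)$.

The fluctuating part is bounded by (\ref{khin}), using $|Y_k|\lesssim1$ and
$\|Y_k\|_q\lesssim1/M$. For $\alpha>2$ its contribution is $O(t^2/M)$ in $L^q$. For
$\alpha\le2$ it is $O(t^2M^{-q/2})$ in $L^2$. This is also $o(\lambda)$, since
$t\le\lambda^{1/3}$ gives $t^2M^{-1/2}=t^{3/2}\lambda^{1/2}\le\lambda$, and $q>1$.

\subsection{The case $3/4<\alpha\le1$}

Here we treat the potential exactly in the punctured ball
$B=\{0<|y|\le L\}$, where $L=\lambda^{-1/2}$. Fix $s\in(3/4,\alpha)$ and define
$\vartheta>0$ by $\lambda^{2s}L^3=\lambda^{4\vartheta}$. Put
\[
V=\lambda v1_B,\qquad K=|V|^{1/2}G|V|^{1/2},\qquad
\bar X=\sum_{y\ne0}|v_y|\langle y\rangle^{-4},
\]
and let $K'$ be the off-diagonal part of $K$. Since $s<1$ and $4s>3$, subadditivity
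and (\ref{free}) give
\[
\E\bar X^s\lesssim1,\qquad
\E\|K'\|_{\rm HS}^{2s}\lesssim\lambda^{2s}\sum_{x\ne y\in B}\langle x-y\rangle^{-4s}
\lesssim\lambda^{4\vartheta}.
\]
Let $\mathcal G$ be the event that
\[
\max_B|v_y|\le\lambda^{-2},\qquad \|K'\|_{\rm HS}\le\lambda^\vartheta,\qquad
\sum_{y\in B}|v_y|\langle y\rangle^{-4}\le\lambda^{-\vartheta}.
\]
It depends only on the potentials in $B$. The first condition fails with probability
$O(\lambda^{2\alpha-3/2})$, so $\Pr(\mathcal G^c)\lesssim\lambda^c$. On $\mathcal G$
we have $\|K\|\lesssim\lambda^\vartheta$.

Let $\tilde W=1_{\mathcal G}(H_0+V-i\eps)^{-1}\delta_0$ and $\gamma=\tilde W(0)$,
which is scalar. On $\mathcal G$, with $S={\rm sign}\,V$,
\[
\tilde W=G\delta_0-G|V|^{1/2}S(1+KS)^{-1}|V|^{1/2}G\delta_0 .
\]
On this event we therefore have
\[
\gamma=-\lambda\sum_{y\in B}v_yG(0,y)G(y,0)+O\big(\eps+\lambda^{1+\vartheta}\bar X\big).
\]
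Dominated convergence gives (\ref{gam}), with $q=s$. The Cauchy-Schwarz inequality
gives
\[
|\tilde W(x)|^2\lesssim Z_x:=\langle x\rangle^{-4}
+\lambda^{2-\vartheta}\sum_{y\in B}\min(|v_y|,\lambda^{-2})\langle x-y\rangle^{-4}.
\]
Now $\E\min(|v|,\lambda^{-2})\lesssim\lambda^{2s-2}$, and $|v|p(v)$ is bounded. Hence
$\E\|\tilde W\|^2\lesssim1$ and
\begin{equation}
\sum_{|x|>L}Z_x^\sharp\lesssim L^{-1}+\lambda^{2s-\vartheta}L^2\log L\lesssim L^{-1}.
\label{zsum}
\end{equation}

We freeze $\lambda v_0=-1/u$ and put $\beta=(i\eps-z)/\lambda$. Then
\[
(H-z)\tilde W=\delta_01_{\mathcal G}\big(1+(i\eps-z)\gamma-\gamma/u\big)
+\lambda\beta\,1_B\tilde W+\sum_{|x|>L}\delta_x\lambda(v_x+\beta)\tilde W(x).
\]
The left-hand side has squared seminorm $O(\eps)$. Since
$|\tilde W(x)|^2\lesssim\lambda^{-1}$, the second term on the right has seminorm
$O(L^3\eps/\lambda)$, by (\ref{weg}). By (II), (III) and (\ref{zsum}), the last term
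has squared seminorm $O(\lambda^{2\alpha-1}L^{-1}\log^2\lambda)=O(\Delta)$. With
(\ref{cav}) this proves (\ref{key}).

\subsection{Proof of (\ref{c1})--(\ref{c3})}

Write $\zeta=\zeta_0$ and fix $N\ge1$. If $|\gamma|\le N\lambda$ and
$|u-\gamma|\ge\lambda/N$, the modulus in (\ref{key}) is at least
$c_N(\lambda+|u|)$ for small $\lambda$. Integration over $u$ gives
\[
\Pr\big(\mathcal G,\ |\gamma|\le N\lambda,\ |\zeta-\gamma|\ge\lambda/N\big)
\le C_N\Delta/\lambda\to0 .
\]
By (\ref{gam}), $\zeta/\lambda\to-X$ in probability. Equivalently,
$\lambda^2\theta\to1/X$.

Put $T=\lambda^{2-2\alpha}(M+|\theta|)^{1-\alpha}$. The event in (\ref{c2}) is
$|\zeta|\ge N\lambda$. On it $T\lesssim1$ if $\alpha\le1$. If $\alpha>1$ we always
have $T\le\lambda^{1-\alpha}\min(|\zeta|,1/t)^{\alpha-1}$. We divide the event into
three parts.

(i) The part where $\mathcal G$ fails or $\eps|\gamma|>1/8$ contributes
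$O(\lambda^c)$ to $\E T$. For $\alpha\le1$ its probability is $O(\lambda^c)$. For
$\alpha>1$ its probability is $O(\eps)$, and $T\le(\lambda t)^{1-\alpha}$.

(ii) The part where $|\zeta|\le4|\gamma|$ has $|\gamma|\ge N\lambda/4$. It
contributes $O(N^{-c})$, by the moment bound in (\ref{gam}).

(iii) On the rest, the modulus in (\ref{key}) at $u=\zeta$ is at least $|u|/2$. So
$\zeta$ has density $O(\Delta/u^2)$ there. The contribution is $O(\Delta/\lambda)$ for
$\alpha\le1$. For $\alpha>1$ it is at most a constant times
\[
\Delta\lambda^{1-\alpha}\int_\lambda^\infty\min(u,1/t)^{\alpha-1}\frac{du}{u^2}
\lesssim\Delta\lambda^{1-\alpha}(\lambda^{\alpha-2}+t^{2-\alpha})|\log\lambda|
=(M^{1-\alpha}+t^2)|\log\lambda| .
\]
This proves (\ref{c2}).

The variables $T$ are uniformly integrable as $\lambda\to0$. For $\alpha>1$ this
follows from (\ref{c2}), since $T\le N^{\alpha-1}$ on $|\zeta|\le N\lambda$. For
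$\alpha\le1$ it follows from the first bound in (III) with $Z=1$. The variable
$\lambda^{2-2\alpha}(b^2p)(\theta)$ is $O(T)$. It converges to
$p_\infty|X|^{\alpha-1}$ in probability, because $\lambda^2M\to0$. This gives
(\ref{c1}).

For $\alpha\le1$, Eq.~(\ref{c3}) is contained in (III). For $\alpha>1$ it follows from
$\E T\lesssim1$ and
$\Theta(v)\lesssim[(M+|v|)^{1-\alpha}+\lambda^{3\alpha-3}]\log^2\lambda$.

\section{Derivation of properties (I)--(IV)}
\label{s3}

\subsection{Property (I)}

Condition on the potentials outside $\Lambda$, and consider a line $v+s1_\Lambda$,
$s\in\mathbb R$. On this line $1_\Lambda R1_\Lambda=(Q+\lambda s)^{-1}$ for a finite
matrix $Q$ with $\Im Q<0$. Hence
$\int1_\Lambda\Im R\,1_\Lambda\,ds=(\pi/\lambda)1_\Lambda$.

Put $F=f\prod_{y\in\Lambda}p(v_y)^{1/2}$, and write $F$ as a Fourier integral in $s$.
Minkowski's inequality, followed by Cauchy-Schwarz with an optimized weight, gives
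\[
\int\langle F,\Im R\,F\rangle\,ds\lesssim
\lambda^{-1}\Big(\int\|\hat F(\tau)\|\,d\tau\Big)^2\lesssim
\lambda^{-1}\|F\|_{L^2(ds)}\|\partial_sF\|_{L^2(ds)} .
\]
Integrating over all such lines, we obtain
\[
\|f\|_\rho^2\lesssim\lambda^{-1}(\E\|f\|^2)^{1/2}
\Big(\E\Big\|\sum_{y\in\Lambda}\partial_{v_y}f
+\frac f2\sum_{y\in\Lambda}\frac{p'}p(v_y)\Big\|^2\Big)^{1/2}.
\]
The variables $(p'/p)(v_y)$ are independent, bounded and centered, so their sum has
$L^4$ norm $O(|\Lambda|^{1/2})$. The Cauchy-Schwarz inequality now gives (I).

\subsection{Property (II)}

The function $\phi=bp$ obeys $|\phi|\lesssim(M+|v|)^{-\alpha}$ and
$|\phi'|\lesssim(M+|v|)^{-\alpha-1}$. Let $m$ be the largest integer below $\alpha$.
By (\ref{mom}), $\int v^j\phi\,dv=0$ for $0\le j<m$. This condition is empty when
$\alpha\le1$. For non-real $w$ we therefore have
\[
\int\frac{\phi(v)\,dv}{v-w}=w^{-m}\int\frac{v^m\phi(v)\,dv}{v-w}.
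\]
For $|w|\le M$ the left-hand side is $O(M^{-\alpha})$. For $|w|>M$ we split the
integral on the right at $|v|=|w|/2$ and $|v|=2|w|$, and use the bound on $\phi'$ in
the middle part. Since $0<\alpha-m\le1$, the result is
$O(|w|^{-\alpha}\log(2+|w|/M))$.

The Plemelj formula thus gives $\phi=\phi_++\phi_-$. The functions $\phi_\pm$ are
holomorphic in the upper and lower half-plane, respectively, and continuous up to the
real axis. They obey
\[
|\phi_\pm(w)|\lesssim(M+|w|)^{-\alpha}\log(2+|w|/M).
\]
We put $b_\pm=\phi_\pm/p$. Then $b=b_++b_-$ and $|b_\pm|^2p\lesssim\Theta$.

By Fatou's lemma it suffices to treat finite sums, and by the triangle inequality we
can treat $b_+$ and $b_-$ separately. For $x\ne y$ the resolvent equations give
\[
(\lambda v_x-z)R(x,y)(\lambda v_y-z)=(H_0RH_0-H_0)(x,y).
\]
The right-hand side is bounded at fixed $\eta$, so the off-diagonal terms are
absolutely integrable.

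By (\ref{lse}), $R(x,y)$ is holomorphic in $v_y$ in the closed lower half-plane and
decays like $1/v_y$. Closing the contour gives $\int\phi_-(v_y)R(x,y)\,dv_y=0$. The
same identity with $x$ and $y$ exchanged has the adjoint
$\int\overline{\phi_-(v_x)}R^\dagger(x,y)\,dv_x=0$. Since $Z_x$ and $Z_y$ depend on
neither $v_x$ nor $v_y$, it follows that
\[
\E\big[\overline{b_-(v_x)}\,b_-(v_y)\,Z_x^\dagger(R-R^\dagger)(x,y)Z_y\big]=0 .
\]
For $b_+$ the roles of $R$ and $R^\dagger$ are exchanged. Only the diagonal terms
survive, and (\ref{one}) gives the first inequality of (II).

For (\ref{dec}), let $\mathcal A$ contain each site (other than a frozen one)
independently with probability $1/2$. For $x\in\mathcal A$, form $P_x^{\mathcal A}$ by
keeping the terms of $P_x$ whose support avoids $\mathcal A$, and multiplying each by
$2^{1+|{\rm supp}\,\nu|}$. For $x\notin\mathcal A$, put $P_x^{\mathcal A}=0$. The
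average of $P_x^{\mathcal A}$ over $\mathcal A$ is $P_x$, and
$[P_x^{\mathcal A}]\lesssim[P_x]$. By convexity of the squared seminorm it suffices to
treat a fixed $\mathcal A$. There the first inequality applies with
$Z_x=JP_x^{\mathcal A}$. H\"older's inequality and (\ref{khin}) complete the proof.

\subsection{Property (III)}

Freeze $\lambda v_x=-1/u$ with $0<|u|\le1$. We have
\[
(\lambda v_x-z)\delta_x\sqrt Z=(H-z)\delta_x\sqrt Z-H_0\delta_x\sqrt Z ,
\]
and $H_0\delta_x$ is supported on the neighbors of $x$. Equations (\ref{semi}),
(\ref{cav}) and (\ref{weg}) give $\E[Z\,\Pi_x(u)]\lesssim Z^\sharp/\lambda$.
Integration over $|u|\le\lambda/N$ gives the first bound.

For the second bound, note that $\Theta(\theta_x)\lesssim\lambda^{2\alpha-2}\log^2\lambda$
when $|\zeta_x|\ge\lambda$. The shell $|\zeta_x|\approx2^{-j}\lambda$ contributes at
most $C\lambda^{2\alpha-2}2^{-j\alpha}(j+|\log\lambda|)^2Z^\sharp$, which is summable
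in $j\ge0$.

\subsection{Property (IV)}

We first let the $\xi_y$ be independent, with a common even density on $[-1,1]$ that
takes values in $[1/4,1]$. Let $\mu$ be its moments. The Gram matrix of the functions
$\xi^k-\mu_k$ is uniformly positive definite, so $[P]$ is equivalent to $\|P\|_2$. The
proof of (\ref{khin}) then gives $\|P\|_4\lesssim\|P\|_2$. We also have the Poincar\'e
inequality ${\rm Var}\,P\lesssim\sum_y\E|\partial_yP|^2$, where
$\partial_y=\partial/\partial\xi_y$.

In this subsection $t$ is a real formal variable. Put $h=H_0+t\xi$ and
\[
\mathcal R=(h-i\eps)^{-1}=\sum_jt^jR_j,\qquad R_j=(-G\xi)^jG,\qquad
N_j=\sum_x\E|R_j(x,0)|^2 .
\]
We show by induction that $N_j\lesssim1$. We have $N_0\le\kappa$. Suppose that
$N_0,\dots,N_{j-1}$ are bounded. From
$\partial_y\mathcal R(x,0)=-t\,\mathcal R(x,y)\mathcal R(y,0)$ and translation
invariance we get
\begin{equation}
\sum_x{\rm Var}\,R_j(x,0)\lesssim\sum_{i+l=j-1}N_iN_l\lesssim1 .
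\label{var}
\end{equation}

To control the mean, let $e_k(x)=e^{ik\cdot x}\tau_0$ and define the formal series
\[
\hat G=\E(\mathcal Re_k)(0),\qquad F=\hat G^{-1},\qquad \varphi=\mathcal Re_kF .
\]
Here $F_0=\vec d(k)\cdot\vec\tau-i\eps$, and
\[
\E\varphi(0)=\tau_0,\qquad (h-i\eps)\varphi=e_kF,\qquad
\partial_y\varphi(x)=-t\,\mathcal R(x,y)\varphi(y).
\]
The field $e^{-ik\cdot x}\varphi(x)$ is stationary. So $S_l=\E|\varphi_l(0)|^2$
satisfies $S_0=1$ and $S_l\lesssim\sum_{i+i'=l-1}N_iS_{i'}$ for $l\ge1$. Thus
$S_0,\dots,S_j$ are bounded.

On fields that are stationary up to the phase $e^{ik\cdot x}$, the operator $h$ is
symmetric for the matrix-valued pairing
$(\psi,\varphi)=\E\,\psi(0)^\dagger\varphi(0)$. Pairing the equation for $\varphi$
with $\varphi$ gives
\begin{equation}
F-F^\dagger=-2i\eps\,(\varphi,\varphi).
\label{ward1}
\end{equation}

For the Hermitian part of $F$ we use a reflection. Put $\xi'_y=-\xi_{-y}$ and
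$\varphi'(x;\xi)=\varphi(-x;\xi')$. The variables $\xi'$ have the same law as $\xi$.
Since $\vec d$ is odd, $(h+i\eps)\varphi'=-e_{-k}F$. The field
$\psi(x)=e^{2ik\cdot x}\varphi'(x)$ has the same phase as $\varphi$ and satisfies
$\E\psi(0)=\tau_0$. It obeys
\[
(h+i\eps)\psi=-e_kF+\chi,\qquad
\chi(0)=\sum_yH_0(0,y)(e^{2ik\cdot y}-1)\varphi'(y).
\]
The identity $(\psi,(h-i\eps)\varphi)=((h+i\eps)\psi,\varphi)$ now reads
\begin{equation}
F+F^\dagger=(\chi,\varphi).
\label{ward2}
\end{equation}

For $y\sim0$ we have
$|e^{2ik\cdot y}-1|\lesssim{\rm dist}(k,\pi\Z^3)\lesssim|\vec d(k)|$. Equations
(\ref{ward1}) and (\ref{ward2}) therefore give $|F_l|\lesssim|\vec d(k)|+\eps$ for
$l\le j$. Since $|F_0^{-1}|\lesssim(|\vec d(k)|+\eps)^{-1}$, the recursion
$\hat G_l=-F_0^{-1}\sum_{i=1}^lF_i\hat G_{l-i}$ gives
$|\hat G_j|\lesssim1/|\vec d(k)|$. This is square integrable in three dimensions. By
Parseval's identity, $\sum_x|\E R_j(x,0)|^2\lesssim1$. Together with (\ref{var}) this
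closes the induction.

We have proved (IV) when $\mu$ is the moment sequence of one of the densities above.
The even moments of these densities fill a fixed open set. The family of all
coefficients $c_\nu$ of all $w_j(x)$ is an $\ell^2$-valued polynomial in the even
moments, of degree at most $j$. A polynomial of bounded degree that is bounded on a
fixed open set is bounded on every bounded set, by interpolation. This proves (IV) in
general.

\end{document}
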